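# Strong damping vs degenerate propagation speeds depending on time and space: the critical exponent 1/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_{tt}+2\delta(-\Delta)^\sigma u_t=\operatorname{div}(A(t,x)\nabla u)$, where the matrix $A$ is merely nonnegative, and we determine how much damping is needed for well-posedness in Sobolev spaces. If $A$ is smooth in space and of class $C^{k,\alpha}$ in time, the threshold in every dimension $n\ge2$ is $\max\{1/6,\,1/(2+k+\alpha)\}$.

Above the threshold we prove an energy estimate with no assumption on the way in which $A$ degenerates. As a consequence, when $\sigma>1/6$ the damped quasilinear wave equation with an arbitrary smooth convex stored energy is locally well-posed for smooth data.

When $\sigma<1/6$ there is an explicit smooth matrix for which generic smooth data admit no solution, even in Sobolev spaces of negative order.

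**Mathematics Subject Classification 2020:** 35L80, 35L15, 35L72, 35S05.

## 1. Introduction

Let $A(t,x)$ be a real symmetric $n\times n$ matrix, defined for $(t,x)\in\mathbb R\times\mathbb R^n$, that satisfies the degenerate hyperbolicity condition
$$a(t,x,\xi):=A(t,x)\xi\cdot\xi\ge0\qquad\forall (t,x,\xi).\tag{1.1}$$
Given $\delta>0$ and $\sigma\in[0,1/2]$, we study the equation
$$Pu:=u_{tt}+2\delta(-\Delta)^\sigma u_t-\operatorname{div}(A(t,x)\nabla u)=f,\tag{1.2}$$
with initial data
$$u(0)=u_0,\qquad u_t(0)=u_1.\tag{1.3}$$

The case $A=c(t)\,\mathrm{Id}$ is well understood. Without damping, the theory goes back to Colombini, De Giorgi and Spagnolo [4], and to Colombini, Jannelli and Spagnolo [5]. If $c\ge0$ is of class $C^{k,\alpha}$, the problem is well-posed in Gevrey classes of order $s<1+(k+\alpha)/2$, and in general not beyond. Ghisi and Gobbino [9, 10] asked whether a strong damping restores Sobolev regularity, and in the degenerate case they found the threshold $\sigma=1/(2+k+\alpha)$. In particular, for smooth $c$ every $\sigma>0$ is enough. These results rest on separation of variables.

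When $A$ depends also on $x$, the literature is mostly about the undamped equation in Gevrey classes. The general theorems of Bronshtein [2], Nishitani [13] and D'Ancona [7] reach order 2, and exploit at most two time derivatives. Larger orders appear under structural assumptions on the coefficient [6], or on the geometry of the double characteristics [1, 15]. Polynomial coefficients can produce ill-posedness in $C^\infty$ (see [1, 14]). To our knowledge, the damping threshold has not been determined in this setting.

In this paper we determine it for arbitrary nonnegative matrices. Let us set
$$\sigma_*:=\max\left\{\frac16,\ \frac1{2+k+\alpha}\right\}.$$

- When $\sigma>\sigma_*$, Theorem 3.1 shows that the problem is well-posed in Sobolev spaces. The rank of $A$ may vary, and the zero set of $a$ may be singular.
- When $\sigma>1/6$, Theorem 3.3 gives local smooth solutions to degenerate quasilinear equations.
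- When $\sigma<1/6$ and $n\ge2$, Theorem 3.4 shows that the problem can be ill-posed even if $A$ is smooth. Thus the threshold of [10] persists up to four time derivatives, and further regularity does not lower it.

The proof does not use the approximated energies of [5, 10]. We cut the phase space into small cubes, in each of which $a$ is close to a sum of squares of affine functions. The corresponding operators have constant commutators, and we estimate the resulting model with a loss that is only logarithmic in their size. This leaves the overdamped components, which have no uniform decay rate and cannot absorb the localization errors. For them we return to the exact operator and use its sign.

Section 2 collects notation and the results that we quote, and section 3 contains our statements. Section 4 explains the threshold informally. The positive results are proved in section 5, and the negative one in section 6.

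## 2. Notation and previous results

### 2.1 Functional spaces

We write $H^r=H^r(\mathbb R^n)$, $H^\infty=\bigcap_rH^r$ and $D=-i\partial$. The symbol $\|\cdot\|$ denotes $L^2$ norms and the corresponding operator norms. For $k\in\mathbb N$ and $\alpha\in(0,1]$, we say that $A\in C^{k,\alpha}_tC^\infty_x$ if
$$\sup_{x\in\mathbb R^n}\|\partial_x^\beta A(\cdot,x)\|_{C^{k,\alpha}(\mathbb R)}<+\infty\qquad\forall\beta\in\mathbb N^n.\tag{2.1}$$
The Weyl quantization of a symbol $c$ is denoted by $c^w$. We set $\gamma(\xi):=\delta|\xi|^{2\sigma}$ and $\mathcal A:=-\operatorname{div}(A\nabla\,\cdot\,)$. The operator $\mathcal A-a^w$ is the multiplication by a function that is bounded with all its space derivatives.

### 2.2 Coefficients that depend only on time

**Theorem A** (see [10, Theorem 3.6]). *Let $\delta>0$ and $0\le\sigma<1/(2+k+\alpha)$. Then there exists a nonnegative $c\in C^{k,\alpha}(\mathbb R)$ such that, for every $t>0$, the fundamental matrix from time $0$ to time $t$ of*
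$$u''+2\delta\lambda^{2\sigma}u'+\lambda^2c(t)u=0$$
*is not bounded by any power of $\lambda$ as $\lambda\to+\infty$.*

This is a weakened form of the quoted result. Since the fundamental matrix is continuous in $\lambda$, it rules out every Sobolev estimate with finite loss for $A=c(t)\,\mathrm{Id}$ in $\mathbb R^n$.

### 2.3 Classical tools

**Theorem B** (Oleinik's inequality, see [16, Lemma 1.7.1]). *Let $A(x)\ge0$ have bounded second derivatives in $\mathbb R^n$. Then every real symmetric matrix $S$ satisfies*
$$|\operatorname{tr}(\partial_iA\,S)|^2\le C_n\|\nabla^2A\|_\infty\operatorname{tr}(SAS).$$

**Theorem C** (Weyl calculus for a constant metric, see [12, Sections 18.4–18.6]). *Let $\phi_1,\dots,\phi_p$ be real affine functions of $(x,\xi)$ whose differentials span, and whose Poisson brackets are bounded by $\hbar\le1$. Let us consider the symbols $c(\phi_1,\dots,\phi_p)$, where $c$ is bounded with all its derivatives.*

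*Their quantizations are bounded in $L^2$. In the expansion of a composition, the $j$-th term and the $j$-th remainder are $O(\hbar^j)$ in the same class. Polynomial weights, of growth or decay, in some of the $\phi_i$ multiply under composition. Each bound depends only on $p$, the weights, and finitely many derivatives of the functions $c$.*

**Theorem D** (A nonlinear eigenvalue problem). *Let us consider the equation $g''=(y^2-\zeta)^2g$.*

1. *(Sibuya [18, Theorem 6.1]) It has a solution, entire in $(y,\zeta)$, such that $g\sim y^{-1}e^{-y^3/3+\zeta y}$ and $g'\sim-y^2g$ as $y\to\infty$ in closed subsectors of $|\arg y|<\pi/2$, locally uniformly in $\zeta$.*
2. *(Pham The Lai and Robert [17], see also [3]) For some $\zeta\in\mathbb C$ it has a nonzero solution in the Schwartz space $\mathcal S(\mathbb R)$.*

## 3. Main results

We begin with the regime in which the damping prevails.

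**Theorem 3.1 (Sobolev well-posedness).** *Let us assume that*

- *$A\in C^{k,\alpha}_tC^\infty_x$ satisfies (1.1),*
- *$\delta>0$ and $\sigma_*<\sigma\le1/2$.*

*Then the following statements hold.*

1. *(Energy estimate) There exist positive constants $\varepsilon$, $\mu_0$, $C$ such that*
$$\int_0^T\!\!\int e^{-2\mu t}\left(\mu^2|u|^2+|u_t|^2+|A^{1/2}\nabla u|^2\right)dx\,dt\le\frac C{\mu^{\varepsilon}}\int_0^T\!\!\int e^{-2\mu t}|Pu|^2\,dx\,dt\tag{3.1}$$
*for all $T>0$, all $\mu\ge\mu_0$, and all $u\in H^2((0,T)\times\mathbb R^n)$ with $u(0)=u_t(0)=0$. The constants depend only on $n,k,\alpha,\delta,\sigma$ and on a bound for finitely many of the quantities (2.1).*

2. *(Existence and uniqueness) Let $T>0$, and let $r\ge2$ be an integer. For all $u_0,u_1\in H^{r+2}$ and $f\in L^2((0,T);H^r)$, problem (1.2)–(1.3) has a unique solution*
$$u\in H^1((0,T);H^r)\cap H^2((0,T);H^{r-2}),$$
*which depends continuously on $(u_0,u_1,f)$.*

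**Remark 3.2.** It is enough that $A$ be defined and nonnegative for $t$ in a neighborhood of $[0,T]$, because we can multiply it by a cutoff. Thanks to the factor $\mu^{-\varepsilon}$, estimate (3.1) survives the addition of terms $b_0u_t+b\cdot\nabla u+cu$ with bounded coefficients, provided that $|b\cdot\xi|^2\le Ca(t,x,\xi)$. We have not optimized the regularity of the initial data, and we do not claim the Gevrey smoothing that [10] obtains when $\int_0^tc>0$.

Since no structure is imposed on $A$, we can let it depend on the solution.

**Theorem 3.3 (Degenerate quasilinear equations).** *Let $W\in C^\infty(\mathbb R^n)$ be convex, let $\delta>0$, and let $1/6<\sigma\le1/2$. Then for all real $u_0,u_1\in H^\infty$ there exists $T>0$ such that*
$$u_{tt}+2\delta(-\Delta)^\sigma u_t=\operatorname{div}\big((\nabla W)(\nabla u)\big)\tag{3.2}$$
*has a unique solution $u\in C^\infty([0,T];H^\infty)$ with data (1.3). The time $T$ is bounded from below in terms of one fixed Sobolev norm of the data.*

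Here $\nabla^2W$ may be singular on any set, and $W$ may be affine on an open region. Our last result shows that the value $1/6$ in Theorem 3.1 cannot be lowered.

**Theorem 3.4 (Nonexistence below 1/6).** *Let $n\ge2$, and let $\phi\in C_0^\infty(\mathbb R^2)$ be nonnegative and equal to $1$ in $[-1,1]^2$. Let us set*
$$A(t,x):=\phi(t,x_1)\,V\otimes V,\qquad V:=(1,tx_1,0,\dots,0).$$
*Let $\delta>0$, $0\le\sigma<1/6$, $f=0$ and $u_0=0$.*

*Then, for every $u_1$ in a residual subset of $H^\infty$, problem (1.2)–(1.3) has no solution in $C^1([0,T];H^{-r})$, for any $T>0$ and any $r$.*

Theorems 3.1, 3.4 and A together show that $\sigma_*$ is the exact threshold for every $k$ and $\alpha$ when $n\ge2$. We do not claim that $1/6$ is optimal when $n=1$, or for equation (3.2).

**Open problem.** Let $A$ be smooth and let $\sigma=1/6$. Is the problem well-posed in $H^\infty$ when $\delta$ is large enough?

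## 4. Heuristics

This section is not used in the proofs.

At frequency $\lambda$, the function $\sqrt a$ behaves like $\lambda$ times the length of a vector with bounded second derivatives in $(t,x,\xi/\lambda)$. If we replace this vector by an affine one in a cube of side $r$, we perturb the characteristic roots by $\lambda r^2$. On the other hand, localizing to the cube costs $1/r$. The two errors balance when both are equal to $\lambda^{1/3}$, and the damping $\lambda^{2\sigma}$ exceeds them when $\sigma>1/6$.

The same rate appears in Theorem 3.4. Near the origin the undamped operator is $\partial_t^2-(\partial_{x_1}+tx_1\partial_{x_2})^2$, which is homogeneous when $(t,x_1,x_2)$ have weights $(1,1,3)$. Hence one exponentially growing solution generates a family with rates of order $\lambda^{1/3}$.

Comparing rates is not enough, however. The roots of $z^2+2\gamma z+a=0$ have real part $-\gamma$ only if $a\ge\gamma^2$. When $a\ll\gamma^2$, one root is close to $-a/(2\gamma)$, and there is almost no decay to spend. This matters in practice. Solutions to $u_{tt}+u_x=0$ grow at rate $\lambda^{1/2}$, which suggests the threshold $1/4$. But with a damping of order $\sigma>1/4$ the slow root has real part close to $\lambda^2/(8\gamma^3)$, so the true threshold for that equation is $1/3$. Part of our task is to show that no such slow instability occurs for (1.2).

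## 5. Proofs of well-posedness results

The proof of Theorem 3.1 goes through three statements.

- Lemma 5.1 approximates $a$ by sums of squares of affine functions.
- Lemma 5.2 estimates the corresponding model operator.
- Proposition 5.3 estimates one dyadic range of frequencies.

Since $C^{k,\alpha}\subseteq C^{3,1}$ when $k\ge4$, we can assume that $k\le3$. Then $\theta:=2/(2+k+\alpha)$ satisfies $1/3\le\theta<2\sigma$. For large $\lambda$ we set
$$m:=\lambda^\theta,\qquad h:=\lambda^{-1/3},\qquad Z=(\tau,Y):=(mt,\ x/h,\ h^2\xi).$$
The Poisson brackets of the components of $Y$ are bounded by $h$.

Let $\mathcal I$ be the set of lattice points $Z=\nu\in\mathbb Z^{1+2n}$ whose frequency $\xi_\nu$ satisfies $\lambda/2\le|\xi_\nu|\le4\lambda$. Let $Q_\nu(r)$ be the closed cube with center $\nu$ and half side $r$ in the variables $Z$. All constants are independent of $\lambda$ and $\nu$.

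The first lemma is an elementary relative of the decomposition into squares of Fefferman and Phong [8].

**Lemma 5.1 (Approximation of the symbol).** *Let $N:=2n+2$. For every $\nu\in\mathcal I$ we can write*
$$m^{-2}a=\sum_{j=1}^N\ell_j^2+\sum_{j=1}^Nr_j\ell_j+r_0\qquad\text{in }Q_\nu(3),\tag{5.1}$$
*where*

- *the $\ell_j$ are real affine functions of $Z$, with $|\nabla\ell_j|\le Ch^{-1}$ and $|\ell_j(\nu)|\le Ch^{-2}$,*
- *the $r_j$ and all their $Y$-derivatives are continuous and uniformly bounded.*

*Proof.*

*Reduction to a polynomial.* Let $\tilde a\ge0$ be the product of $m^{-2}a$ and a cutoff in $\xi/\lambda$ that equals $1$ for $|\xi|\le8\lambda$. Since $m\ge h^{-1}$, for $j\le k$ we have
$$|\partial_\tau^j\partial_Y^\beta\tilde a|\le C_\beta\lambda^2m^{-2-j}h^{|\beta|}\le C_\beta h^{j+|\beta|-4}.$$
Since $m^{2+k+\alpha}=\lambda^2$, the $\alpha$-Hölder constants in $\tau$ of $\partial_\tau^k\partial_Y^\beta\tilde a$ are bounded.

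We expand $\tilde a$ at $\nu$ to order $k$ in $\tau$, and then we expand the coefficient of $\tau^j$ to order $3-j$ in $Y$. This gives a cubic polynomial that differs from $\tilde a$ by at most $C_0(1+|Z-\nu|^4)$ everywhere. We add $1+C_0(1+|Z-\nu|^4)$ to it, and we obtain a polynomial $p\ge1$.

In $Q_\nu(4)$ we have $p\le Ch^{-4}$ and $|\nabla^2p|\le Ch^{-2}$, and $\tilde a-p$ is bounded with all its $Y$-derivatives. Thus it is enough to decompose $p$.

*The quadratic part.* We use coordinates $z$ centered at a minimum point of $p$ in $Q_\nu(4)$, and we write
$$p=p_0+p_1(z)+p_2(z)+p_3(z)+C_0|z|^4,$$
with $p_j$ homogeneous of degree $j$. Then $p_0\ge1$, and $p_1\ge0$ in $Q_\nu(4)$. We claim that, for a large constant $M$, the form $q:=p_2+Mp_0^{1/2}|z|^2$ is positive definite and satisfies
$$|p_3(z)|\le Cq(z)^{1/2}|z|^2,\qquad p_1(z)^2\le4p_0\,q(z)\qquad\forall z.\tag{5.2}$$

Let $b_j$ be the value of $p_j$ at a given unit vector. Since $p\ge0$ on the whole line through this vector,
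$$|b_1s+b_3s^3|\le p_0+b_2s^2+C_0s^4\qquad\forall s>0.\tag{5.3}$$
The choice $s=p_0^{1/4}$ gives $b_2\ge-(1+C_0)p_0^{1/2}$. Hence $b:=b_2+Mp_0^{1/2}\ge|b_2|+p_0^{1/2}$ if $M\ge2C_0+3$.

Next we use (5.3) at $s$ and $2s$, with $s^2=|b_2|+p_0^{1/2}$, and we eliminate $b_1$. We find that $|b_3|\le C_1b^{1/2}$, with $C_1$ independent of $M$.

Finally, for $s^2=p_0/b$ we have $|b_3|s+C_0s^2\le(C_1+C_0)p_0^{1/2}$. If $M\ge C_1+C_0$, then (5.3) gives $|b_1|s\le p_0+bs^2=2p_0$. This proves (5.2).

*Conclusion.* We choose orthonormal coordinates in which $q=\sum d_j^2z_j^2$, with $0<d_j\le Ch^{-1}$. By (5.2) the polynomial $p_0+p_1+q$ is nonnegative. Hence it equals $\sum\ell_j^2$, where $\ell_j=d_jz_j+c_j$ for $j<N$, $\ell_N=c_N$, and $\sum c_j^2=p_0$.

We restrict the first inequality in (5.2) to coordinate subspaces. This shows that the coefficient of $z_iz_jz_l$ in $p_3$ is $O(\max\{d_i,d_j,d_l\})$. Therefore $p_3=\sum d_jz_j\rho_j$, and
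$$p-\sum\ell_j^2=\sum\rho_j\ell_j+p_0^{1/2}\rho,$$
where $\rho_j$ and $\rho$ are polynomials with bounded degrees and coefficients.

To handle the last term, we consider the affine function
$$\ell_*:=p_0^{-1/2}\sum c_j\ell_j=p_0^{1/2}+\tfrac12p_0^{-1/2}p_1.$$
It is at least $p_0^{1/2}$ in $Q_\nu(4)$, and hence $|\nabla\ell_*|\le\ell_*$ in $Q_\nu(3)$. There $p_0^{1/2}/\ell_*$ is bounded with all its derivatives. Writing $p_0^{1/2}=(p_0^{1/2}/\ell_*)\,\ell_*$, we obtain (5.1). $\square$

The model operator is a damped Klein–Gordon operator in a constant electromagnetic field. We turn it into a first order evolution in a null direction, a device that goes back to Volkov [19].

**Lemma 5.2 (The model operator).** *Let $L_0,\dots,L_N$ be Weyl quantizations of real affine functions on $T^*\mathbb R^d$. Let $F$ be the largest modulus of the constants $[L_j,L_l]$. For $\kappa\in[0,1]$ let us set*
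$$\mathcal M:=(1+iL_0)^2-\kappa+\sum_{j=1}^NL_j^2,\qquad\mathcal E(z):=\|z\|+\sum_{j=0}^N\|L_jz\|.$$
*Then there exists $C$, depending only on $N$, such that every $z\in\mathcal S(\mathbb R^d)$ satisfies*
$$\sum_{j=0}^N\|L_jz\|^2\le C\big(\|\mathcal Mz\|+F\|z\|\big)\,\mathcal E(z)\tag{5.4}$$
*and, if $F>0$,*
$$\mathcal E(z)\le C\big(\log(2+F)+F^{-2}\big)\|\mathcal Mz\|.\tag{5.5}$$

*Proof.*

*Elementary estimates.* We take the real part of the scalar product of $\mathcal Mz$ with $z$, and then with $iL_0z$. We find that
$$\sum_{j\ge1}\|L_jz\|^2\le\|L_0z\|^2+\|\mathcal Mz\|\|z\|,\qquad2\|L_0z\|^2\le\|\mathcal Mz\|\|L_0z\|+CF\|z\|\mathcal E(z).\tag{5.6}$$
This proves (5.4). With $R:=2+F$, it also gives
$$\mathcal E(z)\le C\big(\|\mathcal Mz\|+R\|z\|\big).\tag{5.7}$$

*Reduction to a first order equation.* For $v\in\mathbb R^{1+N}$ let $L(v):=\sum v_jL_j$. Then $[L(v),L(v')]=i\langle\mathsf Fv,v'\rangle$, where $\langle\cdot,\cdot\rangle$ is the Minkowski product and $\mathsf F$ is skew with respect to it.

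The Lorentz transformations $e^{s\mathsf F}$ act on the rays of the closed future cone, and these rays form a closed ball. By Brouwer's theorem (for $s=2^{-j}$) and compactness, one ray is fixed by all of them. Thus $\mathsf F$ has an eigenvector $v$ in the cone.

If $v$ is timelike, its eigenvalue is zero. In this case we add the operator $L_{N+1}:=0$, and we make $v$ null by adding a multiple of $e_{N+1}$. Hence, after a rotation of the operators $L_j$ with $j\ge1$, we can always assume that $v=e_0+e_1$. Rotations preserve $\mathcal M$, and change $F$ and $\mathcal E$ by bounded factors. Setting $L_\pm:=L_0\pm L_1$, we have obtained that $L_+$ commutes with $L_j$ for every $j\ge2$.

We can also assume that $[L_+,L_-]\ne0$. Otherwise we introduce a new variable $s'$, and we add $\epsilon s'$ to $L_+$ and $\epsilon D_{s'}$ to $L_-$. Then we apply the result to the product of $z$ and a Gaussian in $s'$, and we let $\epsilon\to0$.

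Affine symplectic changes of variables are realized by unitary operators that preserve $\mathcal S$ (see [12, Theorem 18.5.9]). So we can take $L_-=D_s$ and $L_+=bs$, where $s$ is one of the variables and $0<|b|\le CF$. For $j\ge2$, the operator $L_j=L_j(s)$ acts only in the other variables, and $dL_j/ds$ is a real constant. It follows that
$$\mathcal M=\zeta^{1/2}(1+\partial_s)\zeta^{1/2}-\kappa+H(s),\qquad\zeta(s):=1+ibs,\quad H(s):=\sum_{j\ge2}L_j(s)^2.\tag{5.8}$$

For $r\le s$, let $U(s,r)$ be the evolution operator of $y'+\zeta^{-1}Hy=0$. Since $\operatorname{Re}\zeta^{-1}=|\zeta|^{-2}$, solutions satisfy
$$\frac d{ds}\|y\|^2=-2|\zeta|^{-2}(Hy,y).\tag{5.9}$$
Commuting $H$ with a polynomial in positions and derivatives does not raise its degree. Therefore the usual energy method shows that $U(s,r)$ is well defined in $\mathcal S$, and by (5.9) it is a contraction in $L^2$.

*Smoothing estimate.* We claim that
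$$\|H(s)U(s,r)\|\le C\left(\frac{|\zeta(s)|^2}{s-r}+|b|\,|\zeta(s)|\right).\tag{5.10}$$
Since $U$ is a contraction, we can shorten the interval $J:=[r,s]$ from the left and assume that $|b||J|\le|\zeta(s)|/2$. Then $|\zeta|/|\zeta(s)|\in[1/2,3/2]$ in $J$. We have to bound the left-hand side by $C\Lambda$, where $\Lambda:=|\zeta(s)|^2/|J|$.

After a rotation, and after adding a zero operator if necessary, the $L_j$ with $j\ge2$ split into mutually commuting pairs $(L',L'')$ with $[L',L'']=i\omega$ and $\omega\ge0$. For one such pair we set $B(s):=L'+iL''=B(0)+cs$, with $c\in\mathbb C$. The pair contributes $B^*B+\omega$ to $H$, and $BH=(H+2\omega)B$. Thus Duhamel's formula gives, for $p\le p'$,
$$B(p')U(p',p)=\varphi(p',p)U(p',p)+e(p',p)U(p',p)B(p),\tag{5.11}$$
where
$$e(p',p):=\exp\Big(-2\omega\int_p^{p'}\zeta^{-1}\Big),\qquad\varphi(p',p):=c\int_p^{p'}e(p',\tau)\,d\tau=c\,\frac{\zeta(p')-e(p',p)\zeta(p)}{2\omega+ib}.$$
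Let $l:=\min\{|J|/4,\ |\zeta(s)|/(8\omega)\}$. In $J$ we have $|e|\le1$, and $|e-1|\le1/2$ when $p'-p\le l$. The two expressions for $\varphi$ then give
$$|\varphi(p',p)|\le C|c|l,\qquad|\varphi(p+l,p)|\ge|c|l/2.$$

Let $[r',s']$ be either half of $J$, and let $y(p):=U(p,r')y_0$ with $\|y_0\|=1$. By (5.9), the mean value of $\|By\|^2+\omega\|y\|^2$ in $[r',s']$ is at most $C\Lambda$. From (5.11) and the monotonicity of $\|y\|$ we get
$$|c|l\,\|y(s')\|\le2\|(By)(p+l)\|+2\|(By)(p)\|,$$
$$\|(By)(s')\|\le C|c|l\,\|y(s')\|+\|(By)(p)\|.$$
Averaging over $p$ in the first half of $[r',s']$, we deduce that
$$\|B(s')U(s',r')\|+\big(|c|l+\omega^{1/2}\big)\|U(s',r')\|\le C\Lambda^{1/2}.\tag{5.12}$$

Now let $p$ be the midpoint of $J$. By (5.11),
$$B(s)^2U(s,r)=B(s)U(s,p)\,\big[\varphi(s,p)+e(s,p)B(p)\big]\,U(p,r),$$
and by (5.12) this operator has norm at most $C\Lambda$. Splitting at $p$ gives the same bound for $\omega^{1/2}B(s)U(s,r)$ and $\omega U(s,r)$. Since $\|B^*By\|^2=\|B^2y\|^2+2\omega\|By\|^2$, summing over the pairs proves (5.10).

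*Logarithmic estimate.* We now show that
$$\mathcal E(z)\le C\log R\,\big(\|\mathcal Mz\|+\|z\|\big).\tag{5.13}$$
We can assume that $\kappa=0$ and, by density, that $z$ has compact support in $s$. Let $f:=\mathcal Mz$. For a scalar function $q(\tau)$ let us set
$$z_q(s):=\zeta(s)^{-1/2}\int_{-\infty}^sq(s-r)\,U(s,r)\,\zeta(r)^{-1/2}f(r)\,dr.$$
By (5.8) we have $z=z_q$ for $q=e^{-\tau}$. Thus $z=z_1+z_2$, where $z_1$ corresponds to $e^{-R\tau}$ and $z_2$ corresponds to $q_2(\tau):=e^{-\tau}-e^{-R\tau}$.

The function $\varrho:=(|b|/|\zeta|)^{1/2}$ satisfies
$$\frac{|\zeta(s)|^{1/2}}{|\zeta(r)|^{1/2}}\le1+(s-r)\varrho(s)\varrho(r),\qquad\sup_r\int\varrho(s)^2e^{-|s-r|/2}\,ds\le C\log R.\tag{5.14}$$
By the second bound and the Cauchy–Schwarz inequality, the kernel $\varrho(s)\varrho(r)e^{-|s-r|/2}$ defines an operator of norm at most $C\log R$ in $L^2(\mathbb R)$. Using the first bound, and also $\varrho^2\le CR$ in the case of $z_1$, we obtain that
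$$\|\zeta z\|\le C\log R\,\|f\|,\qquad\|\zeta z_1\|\le CR^{-1}\|f\|.$$

Since $\mathcal Mz_1=f-(R-1)\zeta z_1$, estimate (5.7) gives $\|\partial_sz_1\|\le C\|f\|$. More precisely, we apply (5.7) to $\chi(s)z_1$ and let the cutoff $\chi$ tend to $1$, the only extra term being $\chi'\zeta z_1$.

As for $z_2$, we differentiate its formula, recalling that $q_2(0)=0$. By (5.10) and (5.14), the kernel of the map $f\mapsto\partial_sz_2$ has norm at most
$$C\left(|q_2'(s-r)|+\frac{q_2(s-r)}{s-r}+q_2(s-r)\varrho(s)\varrho(r)\right).$$
Since $\int_0^\infty|q_2'|\le2$ and $\int_0^\infty q_2(\tau)\,d\tau/\tau=\log R$, it follows that $\|\partial_sz_2\|\le C\log R\,\|f\|$.

We have now estimated $z$ and $L_\pm z$, and hence also $L_0z$. The first inequality in (5.6) completes the proof of (5.13).

*Conclusion.* For any two of our operators we have
$$|[L,L']|\,\|z\|^2\le2\|Lz\|\|L'z\|.\tag{5.15}$$
In particular $F\|z\|^2\le C\mathcal E(z)^2$. If $F$ exceeds a suitable constant $F_0$, we can therefore absorb the last term in (5.13), and (5.5) follows.

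Let $F\le F_0$, and let $\tilde z:=|\zeta|^{-1/2}z$. Using (5.8) and $1-\kappa|\zeta|^{-2}\ge b^2s^2|\zeta|^{-2}$, we find that
$$\mathcal D^2:=\|L_+\tilde z\|^2+\sum_{j\ge2}\|L_j\tilde z\|^2\le\operatorname{Re}\big(\zeta^{-1/2}\mathcal Mz,\ \zeta^{1/2}z\big)\le\|\mathcal Mz\|\|z\|.$$
Moreover $\mathcal D+\|L_-\tilde z\|\le C\mathcal E(z)$ and $\|z\|^2\le\|\tilde z\|^2+\mathcal D^2$.

Every nonzero commutator among $L_+,L_-,L_2,\dots$ involves an operator other than $L_-$. Hence (5.15), applied to $\tilde z$, gives
$$F\|z\|^2\le C\mathcal D\,\mathcal E(z)\le C\|\mathcal Mz\|^{1/2}\mathcal E(z)^{3/2}.$$
Together with (5.7), this yields $\mathcal E(z)\le C(1+F^{-2})\|\mathcal Mz\|$. $\square$

For $v\in\mathcal S(\mathbb R^{1+n})$ and $\mu\ge1$ we now set
$$w:=(\partial_t+\mu)v,\qquad G:=A^{1/2}\nabla v,\qquad g:=(\partial_t+\mu+2\gamma(D))w+\mathcal Av.\tag{5.16}$$
If $v=e^{-\mu t}u$, then $w=e^{-\mu t}u_t$ and $g=e^{-\mu t}Pu$. We note that $\|w\|^2=\|v_t\|^2+\mu^2\|v\|^2$.

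**Proposition 5.3 (Estimate for a dyadic range of frequencies).** *Let $\Pi_\lambda$ be the projection onto the frequencies $\lambda\le|\xi|\le2\lambda$. There exist positive constants $\varepsilon$, $\lambda_0$, $C$ such that*
$$\|\Pi_\lambda w\|\le C\lambda^{-\varepsilon}\big(\|g\|+\|G\|+\|w\|\big)\qquad\forall\lambda\ge\lambda_0,\quad\forall\mu\in[1,\lambda^2].$$

*Proof.* We fix $\varepsilon>0$ with $10\varepsilon<\min\{2\sigma-\theta,1/3\}$, and we set $K:=\lambda^\varepsilon$. For $\nu\in\mathcal I$ we define
$$\Gamma:=\gamma(\xi_\nu)+\mu,\qquad\eta:=\frac m\Gamma,\qquad\kappa:=\frac{\gamma(\xi_\nu)^2}{\Gamma^2},\qquad L_0:=\frac{D_t}\Gamma,\qquad L_j:=\eta\,\ell_j^w,$$
where the $\ell_j$ come from Lemma 5.1. Let $F$, $\mathcal M$, $\mathcal E$ be as in Lemma 5.2. We usually omit the dependence on $\nu$. For large $\lambda$ we have
$$h\le K^{-10},\qquad\eta\le K^{-10},\qquad K^{10}\le\Gamma\le C\lambda^2,\qquad F\le Ch^{-1}.$$

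*Two kinds of cubes.* We say that $\nu$ is of the *first kind* if $F\ge K^{-4}$, and of the *second kind* otherwise. A symbol is *admissible* if it is a function, uniformly bounded with all its derivatives,

- of $Z$, when $\nu$ is of the first kind,
- of $Z$ and $K\eta\ell=(K\eta\ell_1,\dots,K\eta\ell_N)$, when $\nu$ is of the second kind.

We quantize in $(x,\xi)$, with $t$ as a parameter. Theorem C applies with $\hbar\le CK^{-2}$, because for the second kind the relevant brackets are $O(h+K\eta+K^2F)$.

For an admissible $c$ and $0\le j\le N$, the chain rule gives the exact formula
$$[L_j,c^w]=\rho\,\tilde c^{\,w},\qquad\rho:=\begin{cases}K^{-10}&\text{(first kind)},\\ K^{-3}&\text{(second kind)},\end{cases}\tag{5.17}$$
where $\tilde c$ is admissible and supported in the support of $c$. Indeed, the variables $Z$ contribute $O(\eta)$, and the variables $K\eta\ell$ contribute $O(KF)$.

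We use two standard consequences of Theorem C.

- Consider a composition in which one factor is supported in $Q_\nu(3)$ and two factors have disjoint supports. Its symbol is $O(\lambda^{-p}(1+|Z-\nu|)^{-p})$ for every $p$, with all its $Y$-derivatives. When applied to $v$, $v_t$ or $\gamma(D)w$, it produces an error whose norm $o_\nu$ satisfies $\sum_\nu o_\nu^2\le C_p\lambda^{-p}\|w\|^2$ for every $p$. We write $o_\nu$ for any such quantity.
- If the $c_\nu$ are admissible and supported in $Q_\nu(3)$, then by almost orthogonality
$$\sum_\nu\|c_\nu^wz\|^2\le C\|z\|^2.\tag{5.18}$$
For the second kind, one first inserts a cutoff that depends only on $Z$ and equals $1$ near $Q_\nu(3)$.

Let $\chi_\nu$ be a partition of unity of product type, made of translates of one function, with $\chi_\nu$ supported in $Q_\nu(1)$. The sum over $\mathcal I$ depends only on $\xi$ and equals $1$ for $\lambda\le|\xi|\le2\lambda$. Again by almost orthogonality,
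$$\|\Pi_\lambda w\|^2\le C\sum_{\nu\in\mathcal I}\big(\|\chi_\nu^ww\|^2+o_\nu^2\big).\tag{5.19}$$

Let $\psi$ be a real cutoff in $\mathbb R^N$, equal to $1$ in the ball of radius 2 and supported in the ball of radius 3. We write $\chi_\nu=\Theta_0+\pi_\nu$, where $\pi_\nu:=0$ for the first kind and $\pi_\nu:=\chi_\nu\psi(K\eta\ell)$ for the second kind. The symbol $\pi_\nu$ selects the overdamped components.

*Estimate outside the overdamped region.* We fix an integer $J\ge2+3/\varepsilon$. We choose admissible symbols $\Theta_1,\dots,\Theta_J$, supported in $Q_\nu(2)$, each equal to $1$ near the support of the previous one. For the second kind we also require that they be supported in $\{|K\eta\ell|\ge1\}$. Let $z_i:=\Theta_i^wv$.

We first claim that
$$\mathcal E(z_i)\le CS\|\mathcal Mz_i\|+o_\nu,\qquad S:=\begin{cases}K^8&\text{(first kind)},\\ K^2&\text{(second kind)}.\end{cases}\tag{5.20}$$
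For the first kind this is (5.5). For the second kind, there are admissible $c_j$ such that $\sum c_jK\eta\ell_j=1$ near the support of $\Theta_i$. Therefore
$$\|z_i\|\le CK\sum_{j\ge1}\|L_jz_i\|+CK^{-2}\|z_i\|+o_\nu.$$
Then (5.4) gives
$$\mathcal E(z_i)^2\le CK^2\big(\|\mathcal Mz_i\|+K^{-4}\mathcal E(z_i)\big)\mathcal E(z_i)+o_\nu^2,$$
and (5.20) follows.

Next we compare $\mathcal M$ with the true operator. By construction,
$$\Gamma^2\mathcal Mv=(\partial_t+\mu+2\gamma(\xi_\nu))w+m^2\sum(\ell_j^2)^wv.$$
In $Q_\nu(3)$ we have (5.1), and $\gamma(\xi)-\gamma(\xi_\nu)=O(h\Gamma)$ with all its $Y$-derivatives. Also $w=\Gamma(iL_0+\mu/\Gamma)v$. Hence, up to an error of norm $o_\nu$,
$$\Theta_i^w\mathcal Mv=\Gamma^{-2}\Theta_i^wg+K^{-10}\,\Theta_i^w\Big(\sum_{j=0}^Nb_j^wL_jv+b^wv\Big),$$
where $b_j$ and $b$ are functions of $Z$, bounded with all their $Y$-derivatives. These functions are never differentiated in time.

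By (5.17), the commutator $[\mathcal M,\Theta_i^w]$ has the form $\rho(\sum c_j^wL_j+c^w)$, with admissible symbols supported in the support of $\Theta_i$. In all these error terms we can replace $v$ by $z_{i+1}$, at the price of $o_\nu$. Thus
$$\|\mathcal Mz_i\|\le\Gamma^{-2}\|\Theta_i^wg\|+C\rho\,\mathcal E(z_{i+1})+o_\nu.$$
Since $S\rho\le K^{-1}$ for both kinds, (5.20) becomes
$$\mathcal E(z_i)\le CK^8\Gamma^{-2}\|\Theta_i^wg\|+CK^{-1}\mathcal E(z_{i+1})+o_\nu.$$

We iterate this inequality from $i=1$ to $i=J-1$. For the last term we use the crude bound $\sum_\nu\mathcal E(z_J)^2\le C\lambda^2\|w\|^2$, which follows from (5.17), (5.18) and $\ell_j=O(h^{-2})$. We also have $\|\Theta_0^ww\|\le C\Gamma\mathcal E(z_1)+o_\nu$. Recalling the bounds on $\Gamma$ and the choice of $J$, we conclude that
$$\sum_\nu\|\Theta_0^ww\|^2\le CK^{-2}\big(\|g\|^2+\|w\|^2\big).\tag{5.21}$$

*Estimate in the overdamped region.* Here we localize $w$ instead of $v$, and we do not approximate $\mathcal Av$. From (5.16),
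$$(\partial_t+\mu+2\gamma(\xi_\nu))\pi_\nu^ww=\pi_\nu^wg-\pi_\nu^w\mathcal Av+(\partial_t\pi_\nu)^ww-2\pi_\nu^w\big(\gamma(D)-\gamma(\xi_\nu)\big)w.$$
The norm of the left-hand side is at least $\Gamma\|\pi_\nu^ww\|$. Up to $o_\nu$, the symbols in the last two terms are $O(\Gamma K^{-3})$. By (5.18),
$$\sum_\nu\|\pi_\nu^ww\|^2\le CK^{-2}\big(\|g\|^2+\|w\|^2\big)+C\sum_\nu\Gamma_\nu^{-2}\|\pi_\nu^w\mathcal Av\|^2.\tag{5.22}$$

For fixed $t$, let us consider the operators $T_\nu X:=K\Gamma_\nu^{-1}\pi_\nu^w\operatorname{div}(A^{1/2}X)$, acting on vector fields $X\in L^2$. They satisfy
$$T_\nu T_{\nu'}^*=K^2\,\Gamma_\nu^{-1}\Gamma_{\nu'}^{-1}\,\pi_\nu^w\mathcal A\,\pi_{\nu'}^w.$$
Since $|\eta\ell|\le3/K$ in the support of $\pi_\nu$, we have $\|L_j\pi_\nu^w\|\le C/K$ for $j\ge1$. Hence (5.1) gives $\|\pi_\nu^w\mathcal A\pi_\nu^w\|\le C\Gamma_\nu^2K^{-2}$, that is, $\|T_\nu\|\le C$.

If $Q_\nu(3)$ and $Q_{\nu'}(3)$ are disjoint, we insert cutoffs depending only on $Z$ on both sides of $\mathcal A$. This shows that $\|T_\nu T_{\nu'}^*\|\le C|\nu-\nu'|^{-2n-2}$. By Schur's test, $\sum_\nu\|T_\nu X\|^2\le C\|X\|^2$.

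We take $X=G(t)$ and integrate in time. It follows that the last sum in (5.22) is at most $CK^{-2}\|G\|^2$. Together with (5.19) and (5.21), this proves the proposition. $\square$

The number $J$ is fixed, and the errors $o_\nu$ are needed only for one fixed value of $p$. Therefore the proof involves only finitely many of the quantities (2.1).

### End of the proof of Theorem 3.1

*Estimate on the whole line.* Let $\mu\ge\lambda_0^2$, and let $\Pi$ be the projection onto $|\xi|\le\mu^{1/2}$. Taking the scalar product of $g$ with $\Pi w$, we find that $\mu\|\Pi w\|\le\|g\|+C\mu^{1/2}\|G\|$. For the other frequencies we apply Proposition 5.3 with $\lambda=2^j\mu^{1/2}$ and sum over $j\ge0$. This gives
$$\|w\|\le C\mu^{-\varepsilon/2}\big(\|g\|+\|G\|+\|w\|\big).$$
The scalar product of $g$ with $v$ gives $\|G\|^2\le\|w\|^2+\|g\|\|v\|$, and hence $\|G\|\le2\|w\|+\mu^{-1}\|g\|$. For large $\mu$ we conclude that
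$$\mu\|v\|+\|w\|+\|G\|\le C\mu^{-\varepsilon/2}\|g\|.\tag{5.23}$$
By density, this holds for every $v\in H^2(\mathbb R^{1+n})$.

*Estimate in $(0,T)$.* We cut off $A$ so that it vanishes for $t\ge T+1$, we mollify it in time at scale $1/j$, and we add $j^{-1}\mathrm{Id}$. The resulting operators $P_j$ satisfy (5.23) with constants independent of $j$ and $T$. They are strictly hyperbolic with smooth coefficients and a nonnegative damping. Thus the classical energy method solves their Cauchy problem in $H^\infty$.

Let $u\in C^\infty([0,T];H^\infty)$ vanish near $t=0$. We extend it by zero for $t<0$, and as the solution to $P_ju=0$ for $t>T$. The coefficients are eventually constant, so the extension grows at most polynomially and $e^{-\mu t}u\in H^2(\mathbb R^{1+n})$. Now (5.23) gives (3.1) for $P_j$. Letting $j\to+\infty$ and using density, we obtain statement (1), and with it uniqueness.

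*Higher regularity and existence.* Subtracting $u_0+tu_1$, we can assume that the initial data vanish. For $|\beta|\le r$, Leibniz's rule gives
$$P\partial^\beta u=\partial^\beta f+\sum_i\beta_i\operatorname{tr}\big(\partial_iA\,\nabla^2\partial^{\beta-e_i}u\big)+R_\beta,\qquad\|R_\beta(t)\|\le C\|u(t)\|_{H^r}.\tag{5.24}$$
By Theorem B, the sum is pointwise bounded by $C\sum_{|\beta'|\le r}|A^{1/2}\nabla\partial^{\beta'}u|$. We apply (3.1) to each $\partial^\beta u$ and add. For large $\mu$ the factor $\mu^{-\varepsilon}$ absorbs all the error terms, so that
$$\|u\|_{H^1((0,T);H^r)}\le C\|f\|_{L^2((0,T);H^r)}.$$
The equation then bounds $u_{tt}$ in $L^2((0,T);H^{r-2})$.

This computation is legitimate for $P_j$ and smooth $f$, with constants independent of $j$. A weak limit provides the required solution. $\square$

### Proof of Theorem 3.3

The difference of two solutions solves (1.2) with zero data and source. The matrix is an average of $\nabla^2W$ along segments, so it is smooth and nonnegative. Hence uniqueness follows from (3.1).

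For existence we replace $W(p)$ by $W_j(p):=W(p)+|p|^2/(2j)$. The equation becomes strictly hyperbolic. The classical energy method, in which the damping has the good sign, gives a local solution $u$ with values in $H^\infty$. This solution continues as long as a fixed Sobolev norm of $(u,u_t)$ stays bounded. We need estimates independent of $j$.

Let $T\le1$, and let us assume that
$$\|u(t)\|_{H^{r_0}}+\|u_t(t)\|_{H^{r_0}}\le M:=\|u_0\|_{H^{r_0}}+\|u_1\|_{H^{r_0}}+1\qquad\forall t\in[0,T].\tag{5.25}$$
Through the equation, (5.25) bounds the first four time derivatives of $u$ in $H^{r_0-8}$. We extend $u$ to all times by its Taylor polynomials of degree three at $0$ and $T$, multiplied by fixed cutoffs.

By convexity, $A:=\nabla^2W_j(\nabla u)$ is nonnegative for all times, and it belongs to $C^{3,1}_tC_x^\infty$. If $r_0$ is a large enough fixed integer, then (3.1) holds for this matrix with constants that depend on $u$ only through $M$.

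Let $r\ge r_0$. Differentiating the equation, we obtain again (5.24), with $f=0$ and $C=C(r,M)$. Indeed, the terms with $r+1$ or $r+2$ space derivatives of $u$ are those displayed there. The others are estimated by the Gagliardo–Nirenberg inequalities in terms of $\|u\|_{H^r}$ and $\|\nabla u\|_{C^2}$.

We apply the previous absorption argument to $z:=u-u_0-tu_1$, and then we use the equation. This gives
$$\|z_t\|_{L^2((0,T);H^r)}+\|z_{tt}\|_{L^2((0,T);H^{r-2})}\le C_r,$$
where $C_r$ depends on $M$ and on the $H^{r+2}$ norms of the data, but not on $j$ or $T$. In particular
$$\|z(t)\|_{H^r}+\|z_t(t)\|_{H^{r-2}}\le2C_rT^{1/2}.$$

For $r=r_0+2$ and small $T$, this makes the inequality in (5.25) strict. By continuity, the approximate solutions exist and satisfy (5.25) in an interval independent of $j$. In that interval all their Sobolev norms are bounded, and by the equation so are those of all time derivatives. A subsequence converges locally, with all derivatives, to a solution of (3.2). $\square$

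## 6. Counterexamples

In this section we prove Theorem 3.4. We construct approximate solutions of the adjoint equation that decay very fast, and we test a hypothetical solution against them. The use of Sibuya's solutions to prove ill-posedness comes from [1]. The use of Baire's theorem in this circle of problems follows [11].

*Basic ingredients.* We apply Theorem D with $y=e^{i\pi/6}X$ and $\zeta=e^{i\pi/3}\omega$. We obtain an entire function $\Psi(X,\omega)$ such that
$$\Psi''+(X^2-\omega)^2\Psi=0,\qquad\Psi\sim X^{-1}e^{-i(X^3/3-\omega X)},\qquad\Psi'\sim-iX^2\Psi,\tag{6.1}$$
as $X\to\infty$ with $-\pi/6\le\arg X\le0$. Up to its sign, the Wronskian of $\Psi(X,\omega)$ and $\Psi(-X,\omega)$ is
$$\mathcal W(\omega):=2\Psi(0,\omega)\Psi'(0,\omega).$$
For real $\omega$, the function $\operatorname{Im}(\overline\Psi\Psi')$ is constant on the real line, and by (6.1) it equals $-1$. Hence $\mathcal W$ has no real zeros.

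We claim that $\mathcal W(\omega_0)=0$ for some $\omega_0$ with $\operatorname{Im}\omega_0>0$. Let $\zeta$ be as in statement (2) of Theorem D. By conjugation we can assume that $\operatorname{Im}\zeta\ge0$. Solutions that decay at $+\infty$ are unique up to a factor, so the Schwartz solution is either even or odd. Thus $\omega_0:=e^{-i\pi/3}\zeta$ is a zero of $\mathcal W$.

Let us write $\omega_0=|\omega_0|e^{2i\vartheta}$, with $-\pi/6\le\vartheta\le\pi/3$. If $\vartheta<0$, then $\Psi_\vartheta(s):=\Psi(e^{i\vartheta}s,\omega_0)$ decays rapidly as $s\to+\infty$. An integration by parts gives
$$\int_0^\infty|\Psi_\vartheta'|^2\,ds=e^{6i\vartheta}\int_0^\infty(s^2-|\omega_0|)^2|\Psi_\vartheta|^2\,ds,$$
which is impossible because $-\pi\le6\vartheta<0$. Since $\omega_0$ is not real, the claim follows.

*A right inverse.* Let $x':=(x_2,\dots,x_n)$. Let $\mathcal V$ be the linear span of the functions
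$$\tau^j\,e^{i\tau(\omega_0-X^2)}\,\varphi(X)\,\psi(x'),\qquad j\in\mathbb N,\quad\varphi\in\mathcal S(\mathbb R),\quad\psi\in\mathcal S(\mathbb R^{n-1}).$$
This space is invariant under differential operators with polynomial coefficients. Its elements decay exponentially in $\mathcal S(\mathbb R^n)$ as $\tau\to+\infty$.

The operator $\mathcal L:=\partial_\tau^2-(\partial_X+2i\tau X)^2$ satisfies
$$\mathcal L\big(e^{i\tau(\omega-X^2)}\varphi\big)=-e^{i\tau(\omega-X^2)}\big(\varphi''+(X^2-\omega)^2\varphi\big).\tag{6.2}$$
The function $\Psi(\cdot,\omega_0)$ is even or odd and decays exponentially, so it is a Schwartz function. For any $\psi\ne0$, therefore,
$$\Phi_0:=e^{i\tau(\omega_0-X^2)}\Psi(X,\omega_0)\psi(x')$$
is a nonzero element of $\mathcal V$ with $\mathcal L\Phi_0=0$.

We claim that $\mathcal L$ maps $\mathcal V$ onto itself. On the real line, $\Psi(X,\omega)$ and $\overline{\Psi(X,\bar\omega)}$ are independent solutions of (6.1), with constant Wronskian. Expressing $\Psi(-X,\omega)$ through them, we see that
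$$|\Psi(X,\omega)|\le Ce^{-X\operatorname{Im}\omega}\qquad\forall X\in\mathbb R,$$
uniformly for $\omega$ near $\omega_0$. Hence the Green function
$$\mathcal W(\omega)^{-1}\,\Psi(\max\{X,X'\},\omega)\,\Psi(-\min\{X,X'\},\omega)$$
is bounded by $C|\mathcal W(\omega)|^{-1}e^{-|X-X'|\operatorname{Im}\omega}$.

The corresponding inverse $\mathcal R(\omega)$ of $\partial_X^2+(X^2-\omega)^2$ preserves rapid decay, and by the equation it preserves $\mathcal S(\mathbb R)$. Moreover, $\mathcal R(\omega)\varphi$ is meromorphic near $\omega_0$ with values in $\mathcal S(\mathbb R)$. Thus
$$-\frac{j!}{i^j}\operatorname*{Res}_{\omega=\omega_0}\frac{e^{i\tau(\omega-X^2)}\,\mathcal R(\omega)\varphi}{(\omega-\omega_0)^{j+1}}\cdot\psi(x')$$
belongs to $\mathcal V$. By (6.2), $\mathcal L$ maps it to $\tau^je^{i\tau(\omega_0-X^2)}\varphi\psi$. This proves the claim. We fix a linear right inverse $\mathcal L^{-1}:\mathcal V\to\mathcal V$.

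*Approximate solutions.* Let $P^*:=\partial_t^2-2\gamma(D)\partial_t+\mathcal A$. For $0\le t\le1$ we consider functions of the form
$$z(t,x)=e^{2i\lambda^3x_2}\,\Phi(\lambda t,\lambda x_1,x').$$
For $\Phi\in\mathcal V$, replacing the cutoff $\phi$ by $1$ produces an error $O(\lambda^{-p})$ for every $p$, because it affects only the region $|X|\ge\lambda$. After this replacement, $\lambda^{-2}P^*$ acts on $\Phi$ as
$$\partial_\tau^2-\big(\partial_X+2i\tau X+\lambda^{-3}\tau X\partial_{x_2}\big)^2-2\delta\lambda^{6\sigma-1}\big|2e_2+(\lambda^{-2}D_X,\lambda^{-3}D_{x'})\big|^{2\sigma}\partial_\tau.$$

For $J\ge1$, the function $|2e_2+\xi|^{2\sigma}$ differs from its Taylor polynomial of degree $J-1$ at the origin by $O(|\xi|^J)$ in the whole space. Let $c:=1-6\sigma$, which is positive by assumption. Then the operator above equals $\mathcal L+\lambda^{-c}\mathcal B_\lambda$, up to an error that is $O(\lambda^{-2J})$ in every Sobolev norm on each element of $\mathcal V$, uniformly for $\tau\ge0$. Here $\mathcal B_\lambda$ stays bounded in a finite dimensional space of differential operators with polynomial coefficients.

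We set
$$\Phi_\lambda:=\sum_{j=0}^{J-1}\big(-\lambda^{-c}\mathcal L^{-1}\mathcal B_\lambda\big)^j\Phi_0,$$
and we call $z_\lambda$ the corresponding function of $(t,x)$. The functions $\Phi_\lambda$ lie in a fixed finite dimensional subspace of $\mathcal V$ and converge to $\Phi_0$. They satisfy $(\mathcal L+\lambda^{-c}\mathcal B_\lambda)\Phi_\lambda=O(\lambda^{-cJ})$.

Given $r\ge0$, $p$ and $T\in(0,1]$, we can therefore choose $J$ so that, for large $\lambda$,
$$\sup_{0\le t\le T}\|P^*z_\lambda(t)\|_{H^r}+\|z_\lambda(T)\|_{H^{r+1}}+\|\partial_tz_\lambda(T)\|_{H^r}\le C\lambda^{-p},\tag{6.3}$$
while
$$\|z_\lambda(0)\|_{H^{-r}}\ge C^{-1}\lambda^{-3r-1/2}.\tag{6.4}$$

*Conclusion.* For every integer $j\ge1$, let $E_j$ be the set of those $u_1\in H^\infty$ for which the problem has a solution with norm at most $j$ in $C^1([0,1/j];H^{-j})$. It is enough to show that every $E_j$ is nowhere dense.

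Let us assume that this is false for some $j$. Since $E_j$ is convex and symmetric, its closure contains a set $\{u_1\in H^\infty:\|u_1\|_{H^r}\le\epsilon\}$ with $r\ge j$ and $\epsilon>0$. We construct $z_\lambda$ with this value of $r$, with $T=1/j$ and $p=3r+1$.

If $u$ is a solution associated with $u_1\in E_j$, then
$$\frac d{dt}\Big[(u_t,z_\lambda)-(u,\partial_tz_\lambda)+2(u,\gamma(D)z_\lambda)\Big]=-(u,P^*z_\lambda).$$
We integrate in $[0,T]$, using (6.3) and $u(0)=0$. We obtain that $|(u_1,z_\lambda(0))|\le C\lambda^{-p}$, uniformly for $u_1\in E_j$.

This bound passes to the closure of $E_j$, and hence $\|z_\lambda(0)\|_{H^{-r}}\le C\lambda^{-3r-1}$. For large $\lambda$ this contradicts (6.4). $\square$

## References

[1] E. Bernardi, T. Nishitani. On the Cauchy problem for non-effectively hyperbolic operators, the Gevrey 5 well-posedness. *J. Anal. Math.* **105** (2008), 197–240.

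[2] M. D. Bronshtein. The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity. *Trudy Moskov. Mat. Obshch.* **41** (1980), 83–99.

[3] M. Christ. Certain sums of squares of vector fields fail to be analytic hypoelliptic. *Comm. Partial Differential Equations* **16** (1991), 1695–1707.

[4] F. Colombini, E. De Giorgi, S. Spagnolo. Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps. *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* **6** (1979), 511–559.

[5] F. Colombini, E. Jannelli, S. Spagnolo. Well-posedness in the Gevrey classes of the Cauchy problem for a nonstrictly hyperbolic equation with coefficients depending on time. *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* **10** (1983), 291–312.

[6] F. Colombini, T. Nishitani. Second order weakly hyperbolic operators with coefficients sum of powers of functions. *Osaka J. Math.* **44** (2007), 121–137.

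[7] P. D'Ancona. Gevrey well-posedness of an abstract Cauchy problem of weakly hyperbolic type. *Publ. Res. Inst. Math. Sci.* **24** (1988), 433–449.

[8] C. Fefferman, D. H. Phong. On positivity of pseudo-differential operators. *Proc. Nat. Acad. Sci. U.S.A.* **75** (1978), 4673–4674.

[9] M. Ghisi, M. Gobbino. Linear wave equations with time-dependent propagation speed and strong damping. *J. Differential Equations* **260** (2016), 1585–1621.

[10] M. Ghisi, M. Gobbino. Time-dependent propagation speed vs strong damping for degenerate linear hyperbolic equations. arXiv:1710.03602.

[11] M. Ghisi, M. Gobbino. Critical counterexamples for linear wave equations with time-dependent propagation speed. arXiv:1909.10020.

[12] L. Hörmander. *The Analysis of Linear Partial Differential Operators III*. Springer, Berlin, 1985.

[13] T. Nishitani. Sur les équations hyperboliques à coefficients höldériens en $t$ et de classe de Gevrey en $x$. *Bull. Sci. Math. (2)* **107** (1983), 113–138.

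[14] T. Nishitani. A note on the Cauchy problem for $-D_0^2+2x_1D_0D_2+D_1^2+x_1^3D_2^2+\sum_{j=0}^2b_jD_j$. arXiv:2208.07534.

[15] T. Nishitani. A completion of our earlier work on the Cauchy problem for non-effectively hyperbolic operators. arXiv:2602.23591.

[16] O. A. Oleinik, E. V. Radkevich. *Second Order Equations with Nonnegative Characteristic Form*. Plenum Press, New York, 1973.

[17] Pham The Lai, D. Robert. Sur un problème aux valeurs propres non linéaire. *Israel J. Math.* **36** (1980), 169–186.

[18] Y. Sibuya. *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*. North-Holland, Amsterdam, 1975.

[19] D. M. Volkov. Über eine Klasse von Lösungen der Diracschen Gleichung. *Z. Phys.* **94** (1935), 250–260.
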